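\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,tikz}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A proof of the horseshoe conjecture for maximal distance minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the shortest connected sets that pass within distance $r$ of every point of a circle of radius $R>r$. Miranda, Paolini and Stepanov conjectured in 2006 that they are horseshoes, made of a circular arc and two tangent segments. This was known for $R>4.98\,r$, and we prove it for all $R>r$. We let the circle move along a Wasserstein geodesic and study a relaxed problem in which its position is an unknown. The far end of the geodesic is a flat problem solved by Eggleston. At any other position, optimality yields a transport plan whose mass and second moment force the network to be a horseshoe. As a consequence, we also find all the minimizers for a disk of radius $R\le 2r$.
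\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

This article concerns a one-dimensional shape optimization problem in the plane. A compact set $M\subset\RR^2$ and a tolerance $r>0$ are given, and one looks for the shortest connected network that comes within distance $r$ of every point of $M$:
\begin{equation}\label{pb.original}\tag{$P$}
\inf\left\{\HH(\Sigma):\ \Sigma\in\cA,\ F_M(\Sigma)\le r\right\},
\qquad F_M(\Sigma):=\max_{x\in M}\dist(x,\Sigma).
\end{equation}
Here $\HH$ is the one-dimensional Hausdorff measure, and $\cA$ is the class of nonempty compact connected sets $\Sigma\subset\RR^2$ with $\HH(\Sigma)<+\infty$. If $\sigma$ is a probability measure with support $M$, then $F_M(\Sigma)$ is the Wasserstein distance $W_\infty$ from $\sigma$ to the set of probability measures carried by $\Sigma$.

Solutions of \eqref{pb.original} are called \emph{maximal distance minimizers}. They were introduced in \cite{PS,MPS} as a counterpart of the average distance minimizers of \cite{BOS}. Their qualitative structure is well understood: they are finite trees whose arcs meet at angles of at least $2\pi/3$, see \cite{PS,Tep}, and see \cite{OKK,OB} for recent results of this kind on the average distance. Explicit solutions are much rarer. We refer to \cite{BCT} and to the survey \cite{CTsurvey} for the known ones.

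The basic test case is the circle $M=\partial B_R$, with $0<r<R$. For $x\in M$, the set
\begin{equation}\label{eq.horseshoe}
\partial\conv\big(\oB_{R-r}\cup\{x\}\big)\setminus B_r(x)
\end{equation}
is called a \emph{horseshoe}, see Figure~\ref{fig.horseshoe}. It is admissible in \eqref{pb.original}, and its length is
\begin{equation}\label{eq.ell}
\ell(R,r):=2(R-r)(\pi-\gamma)+2\sqrt{2Rr-r^2}-2r,
\qquad \gamma:=\arccos\Big(1-\frac rR\Big).
\end{equation}
Miranda, Paolini and Stepanov \cite{MPS} conjectured that the minimizers for a circle are horseshoes. Cherkashin and Teplitskaya \cite{CT} proved this for $R>4.98\,r$. To our knowledge, the range $r<R\le 4.98\,r$ has remained open.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0) circle (2);
\draw[dotted] (0,0) circle (1);
\draw[dashed] (2,0) circle (1);
\draw[dotted] (1.134,0.5)--(2,0)--(1.134,-0.5);
\draw[very thick] (1.134,0.5)--(0.5,0.866) arc (60:300:1) -- (1.134,-0.5);
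\fill (2,0) circle (1.3pt) node[right] {$x$};
\fill (0,0) circle (1pt);
\node at (-1.75,1.5) {$M$};
\node at (-1.25,0) {$\Sigma$};
\end{tikzpicture}
\caption{A horseshoe for $R=2r$. Its two segments point to $x$ and stop at distance $r$ from it.}\label{fig.horseshoe}
\end{figure}

The difficulty for large $r$ is that a single point of $\Sigma$ can serve a long arc of $M$. Branched networks that cross the inner disk $B_{R-r}$ then become serious competitors. As $r\to R$, a horseshoe has length about $(\pi+2)(R-r)$, and the Steiner tree on the vertices of a suitable square is admissible and only about $6\%$ longer.

We avoid comparing such networks one by one, by a deformation reminiscent of an idea of Chambolle, Duval and Machado \cite{CDM}. In their work on one-dimensional approximation in Wasserstein distance, they move the datum toward the optimal network along a Wasserstein geodesic, which preserves optimality. A rescaling then leads to a flat problem. The transport plans in their argument are concentrated on the graph of the projection onto the network, see \cite[Sections 5 and 6]{CDM}.

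Here we rescale so that $R-r=1$. The uniform measures on the circles $M_r:=\partial B_{1+r}$ form a Wasserstein geodesic. As $r\to\infty$, the disks of radius $r$ centered on $M_r$ become half-planes, and the resulting flat problem was solved by Joris \cite{Joris} for curves and by Eggleston \cite{Egg} for connected sets. Our geodesic starts from the inner circle and not from the network, so optimality is not automatically inherited along it. To carry it back from infinity, we treat $r$ as an unknown and consider the relaxed problem
\begin{equation}\label{pb.relaxed}\tag{$\overline P$}
\inf\left\{\HH(\Sigma)-\ell(1+r,r):\ r>0,\ \Sigma\in\cA,\ F_{M_r}(\Sigma)\le r\right\}.
\end{equation}
The additional unknown gives an additional optimality condition, which rules out every branched network. This leads to our main result.

\begin{theorem}\label{thm.main}
Let $M=\partial B_R$ and $0<r<R$. Every $\Sigma\in\cA$ with $F_M(\Sigma)\le r$ satisfies
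\[
\HH(\Sigma)\ge\ell(R,r),
\]
and equality holds if and only if $\Sigma$ is one of the horseshoes \eqref{eq.horseshoe}. In addition:
\begin{enumerate}
\item For $0<l<2\pi R$, the minimizers of $F_M$ over $\{\Sigma\in\cA:\HH(\Sigma)\le l\}$ are the horseshoes of length $l$.
\item For $\Lambda>0$, the minimizers of $F_M+\Lambda\HH$ over $\cA$ are the circle $M$ if $\Lambda\le\frac1{2\pi+2}$, its center if $\Lambda\ge\frac1{\pi+2}$, and otherwise the horseshoes with $\gamma=\pi+1-\frac1{2\Lambda}$.
\item If $R/2\le r<R$, the horseshoes \eqref{eq.horseshoe} are also exactly the solutions of \eqref{pb.original} for the closed disk $\oB_R$.
\end{enumerate}
\end{theorem}

Apart from textbook facts, the only result used without proof is Eggleston's theorem. It is recalled in Section~\ref{sec.prelim}, together with the elementary geometry of the problem. Section~\ref{sec.relaxed} shows that \eqref{pb.relaxed} has a solution, and Section~\ref{sec.trees} that every solution is a finite tree. Section~\ref{sec.plan} expresses optimality through a transport plan, whose mass is estimated from below in Section~\ref{sec.mass}. Theorem~\ref{thm.main} is proved in Section~\ref{sec.final}. A calculus lemma is postponed to Appendix~\ref{app.angle}.

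\section{Preliminaries}\label{sec.prelim}

We first gather the facts on connected sets that we need, and then fix the normalization used in the proof. The open disk with center $z$ and radius $s$ is $B_s(z)$, and $B_s:=B_s(0)$. For $\theta\in\TT:=\RR/2\pi\mathbb Z$ we write $e_\theta:=(\cos\theta,\sin\theta)$. The outer Lebesgue measure of $I\subset\TT$ is denoted by $|I|$.

\subsection{Connected sets of finite length}
The following properties can be found in \cite[Chap.~4]{AT} and \cite[Chap.~2]{AFP}. By the theorems of Blaschke and Go\l\k{a}b, a bounded sequence in $\cA$ with bounded lengths has a subsequence that converges in the Hausdorff distance to an element of $\cA$, and $\HH$ is lower semicontinuous along it. Every $\Sigma\in\cA$ is a Lipschitz image of $[0,1]$, and any two of its points are joined by a simple arc in $\Sigma$. Finally, if $S$ is a Borel set with $\HH(S)<+\infty$, then
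\begin{equation}\label{eq.density}
\HH(S\cap B_\varepsilon(z))=o(\varepsilon)\quad\text{as $\varepsilon\to0$, for $\HH$-a.e. }z\notin S.
\end{equation}

A \emph{finite tree} is a set $\Sigma\in\cA$ that contains no simple closed curve and is the union of finitely many simple arcs meeting only at their extremities. A point from which exactly one arc leaves is an \emph{endpoint}. A point from which at least three arcs leave is a \emph{branch point}. A finite tree has at least two endpoints, and it is a simple arc if it has only two.

\subsection{Eggleston's theorem}
The flat problem is settled by the main result of \cite{Egg}.

\begin{theorem}[Eggleston]\label{thm.egg}
If the convex hull of a compact connected set $\Sigma\subset\RR^2$ contains a disk of radius $1$, then $\HH(\Sigma)\ge\pi+2$.
\end{theorem}

We shall not need its equality case.

\subsection{Normalization and horseshoes}
Until the proof of Theorem~\ref{thm.main}, we assume that $R=1+r$. We set
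\[
x_\theta:=Re_\theta,\qquad D_\theta:=\oB_r(x_\theta),\qquad
\cA_r:=\{\Sigma\in\cA:\ \Sigma\cap D_\theta\ne\emptyset\text{ for all }\theta\in\TT\}.
\]
Thus $\cA_r$ is the admissible class for the circle $M_r$. The disk $D_\theta$ touches the unit circle at $e_\theta$, and
\begin{equation}\label{eq.halfplane}
D_\theta\setminus\{e_\theta\}\subset\{z:\ z\cdot e_\theta>1\}.
\end{equation}

We have $\gamma=\arccos(1/R)$, and we let $T:=\sqrt{R^2-1}-r$. Then
\begin{equation}\label{eq.T}
T^2=2r(1-T),\qquad 0<T<1.
\end{equation}
The horseshoe associated with $x_0$ consists of the arc $\{e_\theta:\gamma\le\theta\le2\pi-\gamma\}$ and of two segments $[e_{\pm\gamma},E^\pm]$ of length $T$, directed toward $x_0$.

This set belongs to $\cA_r$. By symmetry we only have to consider $\theta\in[0,\gamma]$. If the ray $\RR_+e_\theta$ meets $[e_\gamma,E^+]$, it does so at a point of $D_\theta$. Otherwise $\theta$ is smaller than the polar angle of $E^+$, and $|E^+-x_\theta|\le|E^+-x_0|=r$.

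The length of a horseshoe is
\[
L(r):=\ell(1+r,r)=2\pi-2\gamma+2T,
\]
and a direct computation gives
\begin{equation}\label{eq.L}
L'(r)=-\frac{2(1-T)}{R},\qquad \lim_{r\to0}L(r)=2\pi,\qquad\lim_{r\to\infty}L(r)=\pi+2.
\end{equation}

\subsection{The angles seen from a point}
Let $z=se_\varphi$ with $s>0$. Expanding $|z-x_\theta|^2$ shows that
\begin{equation}\label{eq.indisk}
z\in D_\theta\iff 2R\cos(\theta-\varphi)\ge s+\frac{1+2r}{s}.
\end{equation}
Suppose that $q:=s^2-1$ lies in $[0,2r]$, and define
\[
\alpha(q):=\arccos\frac{2R+q}{2R\sqrt{1+q}},\qquad
\beta(q):=\arctan\sqrt q,\qquad A(q):=\alpha(q)+\beta(q).
\]
For $|\theta-\varphi|\le\pi$ we then have
\begin{equation}\label{eq.angles}
z\in D_\theta\iff|\theta-\varphi|\le\alpha(q),\qquad
z\cdot e_\theta\ge1\iff|\theta-\varphi|\le\beta(q).
\end{equation}
Moreover, $z\in\partial D_\theta$ exactly when $\theta=\varphi\pm\alpha(q)$. By \eqref{eq.halfplane}, $\alpha\le\beta<\pi/2$.

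The tip $E^+$ lies on $\partial D_0$, satisfies $|E^+|^2=1+T^2$, and has polar angle $\gamma-\beta(T^2)>0$. Hence
\begin{equation}\label{eq.AT}
A(T^2)=\gamma.
\end{equation}
The next lemma is proved in Appendix~\ref{app.angle}.

\begin{lemma}\label{lem.angle}
The function $A$ is strictly increasing and strictly concave on $[0,2r]$. If $n\ge2$ and $q_1,\dots,q_n\in[0,2r]$ satisfy $\sum_jq_j\le2T^2$, then
\[
\sum_{j=1}^n\big(A(q_j)-1\big)\le2(\gamma-1),
\]
with equality only if $n=2$ and $q_1=q_2=T^2$.
\end{lemma}

\section{The excess length and the relaxed problem}\label{sec.relaxed}

Problem \eqref{pb.relaxed} consists in minimizing the \emph{excess length}
\[
\cE(r,\Sigma):=\HH(\Sigma)-L(r)
\]
over all $r>0$ and $\Sigma\in\cA_r$. Horseshoes have zero excess, so the infimum is at most $0$. We show that it is attained, and we derive two first consequences of optimality.

\subsection{Existence of solutions}
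The parameter $r$ could escape to either end of the geodesic. Go\l\k{a}b's theorem controls one end and Eggleston's theorem controls the other.

\begin{theorem}\label{thm.existence}
The infimum in \eqref{pb.relaxed} is attained.
\end{theorem}

\begin{proof}
Let $m\in[-2\pi,0]$ be the infimum. If $m=0$, every horseshoe is a solution. Assume that $m<0$, and let $(r_k,\Sigma_k)$ be a minimizing sequence.

By \eqref{eq.halfplane}, the support function of $\Sigma_k$ is at least $1$ in every direction, so $\conv\Sigma_k\supset\oB_1$. Theorem~\ref{thm.egg} gives $\cE(r_k,\Sigma_k)\ge\pi+2-L(r_k)$. In view of \eqref{eq.L}, the sequence $(r_k)$ is bounded.

The connected sets $\Sigma_k$ have bounded lengths and meet a fixed disk. Along a subsequence we thus have $r_k\to r\ge0$ and $\Sigma_k\to\Sigma\in\cA$ in the Hausdorff distance, with
\[
F_{M_r}(\Sigma)\le r,\qquad \HH(\Sigma)\le m+\lim_{k\to\infty}L(r_k).
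\]
If $r=0$, then $\Sigma$ contains the unit circle and has length at most $m+2\pi<2\pi$, which is absurd. Hence $r>0$, and $(r,\Sigma)$ is a solution.
\end{proof}

\subsection{Elementary properties of solutions}
From here to the end of Section~\ref{sec.mass}, \emph{$(r,\Sigma)$ is a fixed solution of \eqref{pb.relaxed}}. Since $D_0$ and $D_\pi$ are disjoint, $\Sigma$ is not a single point.

\begin{lemma}\label{lem.confine}
Every $z\in\Sigma$ satisfies $|z|^2\le1+2r$.
\end{lemma}

\begin{proof}
Let $s_*:=\sqrt{1+2r}$, and let $\Pi$ be the projection onto $\oB_{s_*}$. The right-hand side of the inequality in \eqref{eq.indisk} is smallest at $s=s_*$, so $\Pi(\Sigma)\in\cA_r$. The map $\Pi$ is $1$-Lipschitz, and it is $(s_*/s)$-Lipschitz on $\RR^2\setminus B_s$ for each $s>s_*$.

If $\Sigma\not\subset\oB_{s_*}$, connectedness gives $\HH(\Sigma\setminus B_s)>0$ for some $s>s_*$. Then $\Pi(\Sigma)$ is strictly shorter than $\Sigma$, a contradiction.
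\end{proof}

Since $r$ is free, we may also use competitors that violate the constraint slightly.

\begin{lemma}\label{lem.trim}
There are $C,\varepsilon_0>0$ with the following property. Let $\Sigma'\in\cA$ and $\delta,h\in[0,\varepsilon_0]$. Assume that every point of $\Sigma$ is within distance $\delta$ of a segment, possibly reduced to a point, which has length at most $h$ and both extremities in $\Sigma'$. Then
\[
\HH(\Sigma')\ge\HH(\Sigma)-C(\delta+h^2).
\]
\end{lemma}

\begin{proof}
Let $x\in M_r$. There is a point $w=(1-t)p+tp'$ with $t\in[0,1]$, $p,p'\in\Sigma'$, $|p-p'|\le h$ and $|x-w|\le r+\delta$. The identity
\[
(1-t)|x-p|^2+t|x-p'|^2=|x-w|^2+t(1-t)|p-p'|^2
\]
shows that $\dist(x,\Sigma')\le r+\varepsilon$, where $\varepsilon:=\delta+h^2/(8r)$. We choose $\varepsilon_0$ so that $\varepsilon\le1/2$.

Set $r':=(r+\varepsilon)/(1-\varepsilon)$. As $1+r'=R/(1-\varepsilon)$, the dilated set $\Sigma'/(1-\varepsilon)$ belongs to $\cA_{r'}$. By optimality,
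\[
\HH(\Sigma')\ge(1-\varepsilon)\big(\HH(\Sigma)+L(r')-L(r)\big).
\]
The claim follows because $|L'|\le2$ and $0\le r'-r\le2R\varepsilon$.
\end{proof}

\section{Solutions are finite trees}\label{sec.trees}

The result of this section, and the angle condition in Lemma~\ref{lem.120} below, are known for all planar maximal distance minimizers \cite{PS,Tep}. For solutions of \eqref{pb.relaxed}, Lemma~\ref{lem.trim} makes the usual cutting arguments short, so we include them.

\begin{proposition}\label{prop.tree}
The set $\Sigma$ is a finite tree.
\end{proposition}

\begin{proof}
\emph{Step 1: there are no loops.} Suppose that $\Sigma$ contains a simple closed curve $\Gamma$. Choose $z\in\Gamma$ at which the arclength parametrization of $\Gamma$ has a unit derivative $\tau$, and at which \eqref{eq.density} holds for $S:=\Sigma\setminus\Gamma$.

The image of $S\cap B_{2\varepsilon}(z)$ under $y\mapsto|y-z|$ has measure $o(\varepsilon)$. So for small $\varepsilon$ there is $s\in(\varepsilon,2\varepsilon)$ such that $\Sigma\cap\partial B_s(z)\subset\Gamma$. Let $J$ be the component of $\Gamma\cap B_s(z)$ that contains $z$. It is an open arc of length at least $2s$, with extremities $p^\pm=z\pm s\tau+o(\varepsilon)$. Put
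\[
\Sigma':=\big(\Sigma\setminus B_s(z)\big)\cup(\Gamma\setminus J).
\]
This set is compact. It is connected, because $\Gamma\setminus J$ is connected and an arc in $\Sigma$ from a point of $\Sigma\setminus B_s(z)$ to $z$ first meets $\oB_s(z)$ at a point of $\Gamma\setminus J$.

The points of $\Gamma\cap\oB_s(z)$ are within distance $o(\varepsilon)$ of the segment $[p^-,p^+]$. An arc in $\Sigma$ from a point of $S\cap B_s(z)$ to $z$ cannot leave $B_s(z)$ before it meets $\Gamma$, so it meets $\Gamma\cap\oB_s(z)$ after a length $o(\varepsilon)$. Lemma~\ref{lem.trim} therefore applies with $\delta=o(\varepsilon)$ and $h=4\varepsilon$. It gives $\HH(\Sigma')\ge\HH(\Sigma)-o(\varepsilon)$, whereas $\HH(\Sigma')\le\HH(\Sigma)-2\varepsilon$. This is a contradiction.

\emph{Step 2: there are finitely many ends.} By Step 1, two points $y,w\in\Sigma$ are joined by a unique arc $\Sigma[y,w]$. Let $d(y,w)$ be its length. A Lipschitz parametrization of $\Sigma$ is also Lipschitz for $d$. Hence $(\Sigma,d)$ is compact, and $d$ induces the Euclidean topology.

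Fix a root $o\in\Sigma$, and consider the compact sets
\[
\Sigma_y:=\{w\in\Sigma:\ y\in\Sigma[o,w]\}=\{w\in\Sigma:\ d(o,w)=d(o,y)+d(y,w)\}.
\]
Call $w$ an \emph{end} if $\Sigma_w=\{w\}$. Each $\Sigma_y$ contains an end, namely any of its points farthest from $o$. So $\Sigma$ is the union of the arcs $\Sigma[o,w]$ over all ends $w$, and it suffices to bound their number.

Let $w_1,\dots,w_k$ be distinct ends. Choose $y_j\in\Sigma[o,w_j]\setminus\{w_j\}$ so close to $w_j$ that it lies on none of the arcs $\Sigma[o,w_i]$ with $i\ne j$. The sets $\Sigma_{y_j}$ are then pairwise disjoint. Let $m_j>0$ be the maximum of $d(y_j,\cdot)$ on $\Sigma_{y_j}$. For $\varepsilon<\min_jm_j$, remove from $\Sigma$ the relatively open sets
\[
\{w\in\Sigma_{y_j}:\ d(y_j,w)>m_j-\varepsilon\},\qquad j=1,\dots,k.
\]
Each of them has length at least $\varepsilon$. The remaining compact set $\Sigma'$ contains $\Sigma[o,w]$ whenever it contains $w$, so it is connected. Every point of $\Sigma$ is within distance $\varepsilon$ of $\Sigma'$. For small $\varepsilon$, Lemma~\ref{lem.trim} with $\delta=\varepsilon$ and $h=0$ yields $k\le C$.
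\end{proof}

We may now write $\Sigma$ as the union of finitely many simple arcs $c_i:[0,l_i]\to\RR^2$, parametrized by arclength. We choose them so that they meet only at their extremities, and so that each extremity is an endpoint or a branch point.

\section{The transport plan of a solution}\label{sec.plan}

In this section we write the optimality conditions of \eqref{pb.relaxed}. The Lagrange multiplier is a transport plan between $M_r$ and $\Sigma$, concentrated on the graph of the projection onto $\Sigma$. Because $r$ can vary, both its mass and its second moment can be computed.

\subsection{Construction of the plan}
We say that $\theta\in\TT$ is \emph{tight} if $\dist(x_\theta,\Sigma)=r$, that is, if $\Sigma$ avoids the interior of $D_\theta$. Consider the compact set of contacts and the unit vector field on it given by
\[
\cC:=\{(z,\theta)\in\Sigma\times\TT:\ \theta\text{ is tight and }z\in\partial D_\theta\},
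\qquad u(z,\theta):=\frac{x_\theta-z}{r}.
\]
On $\cC$ we have $z=Re_\theta-ru$. As $R-r=1$, it follows that
\begin{equation}\label{eq.contact}
u\cdot z+R(1-u\cdot e_\theta)=1,\qquad |z|^2-1=2Rr(1-u\cdot e_\theta).
\end{equation}
Let $\cX$ be the space of continuous maps $X:\Sigma\to\RR^2$ such that every $X\circ c_i$ is Lipschitz.

\begin{proposition}\label{prop.plan}
There is a finite positive measure $\lambda$ on $\cC$ such that
\begin{equation}\label{eq.EL}
\sum_i\int_0^{l_i}c_i'\cdot(X\circ c_i)'\,dt=\int_\cC X(z)\cdot u(z,\theta)\,d\lambda(z,\theta)
\qquad\text{for all }X\in\cX.
\end{equation}
Its marginal $\nu$ on $\Sigma$ is concentrated on $\{1\le|z|^2\le1+2r\}$ and satisfies
\begin{equation}\label{eq.moments}
\nu(\Sigma)=\HH(\Sigma)+2-2T,\qquad\int_\Sigma(|z|^2-1)\,d\nu=2T^2.
\end{equation}
\end{proposition}

\begin{proof}
For $(X,a)\in\cX\times\RR$, define a number and a continuous function on $\cC$ by
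\begin{align*}
\Phi(X,a)&:=\sum_i\int_0^{l_i}c_i'\cdot(X\circ c_i)'\,dt-aL'(r),\\
\Psi(X,a)(z,\theta)&:=u\cdot X(z)+a(1-u\cdot e_\theta).
\end{align*}
We claim that $\Phi(X,a)\ge0$ whenever $\Psi(X,a)>0$ everywhere on $\cC$.

Let $\mathcal N$ be the compact set of pairs $(z,\theta)\in\Sigma\times\TT$ with $|x_\theta-z|=\dist(x_\theta,\Sigma)$. Uniformly on $\mathcal N$,
\[
\big|(R+\varepsilon a)e_\theta-z-\varepsilon X(z)\big|^2-(r+\varepsilon a)^2=g_0+\varepsilon g_1+O(\varepsilon^2),
\]
where $g_0$ and $g_1$ are continuous. The function $g_0$ is nonpositive and vanishes exactly on $\cC$, and there $g_1=-2r\Psi(X,a)<0$. By compactness, the left-hand side is negative on all of $\mathcal N$ for small $\varepsilon>0$.

Every $\theta$ occurs in some pair of $\mathcal N$, so $\Sigma_\varepsilon:=(\mathrm{id}+\varepsilon X)(\Sigma)$ belongs to $\cA_{r+\varepsilon a}$. Its length is at most $\sum_i\int|c_i'+\varepsilon(X\circ c_i)'|\,dt$. Therefore
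\[
0\le\cE(r+\varepsilon a,\Sigma_\varepsilon)-\cE(r,\Sigma)\le\varepsilon\Phi(X,a)+O(\varepsilon^2),
\]
which proves the claim. In particular $\cC\ne\emptyset$, since $\Phi(-\mathrm{id},0)<0$.

By \eqref{eq.contact}, $\Psi(\mathrm{id},R)\equiv1$. Adding small multiples of $(\mathrm{id},R)$, we see that $\Psi(X,a)\ge0$ already implies $\Phi(X,a)\ge0$. Hence $\Psi(X,a)\mapsto\Phi(X,a)$ is a well-defined positive linear form on a subspace of $C(\cC)$ that contains the constants. By the theorems of Hahn--Banach and Riesz, there is a finite positive measure $\lambda$ with
\[
\Phi(X,a)=\int_\cC\Psi(X,a)\,d\lambda\qquad\text{for all }(X,a)\in\cX\times\RR.
\]

Taking $a=0$ gives \eqref{eq.EL}. Taking $(X,a)=(\mathrm{id},R)$ gives $\nu(\Sigma)=\HH(\Sigma)-RL'(r)$, which is the first identity in \eqref{eq.moments} by \eqref{eq.L}. Taking $(X,a)=(0,1)$, and using \eqref{eq.contact} and \eqref{eq.T}, gives
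\[
\int_\Sigma(|z|^2-1)\,d\nu=-2RrL'(r)=4r(1-T)=2T^2.
\]
Finally, $1\le|z|^2\le1+2r$ on $\cC$ by \eqref{eq.contact} and Lemma~\ref{lem.confine}.
\end{proof}

The first identity in \eqref{eq.moments} is an analogue of Maxwell's formula for the length of a Steiner tree, see \cite{GP}.

\subsection{Curvature and angles}
Let $\kappa$ be the image of the vector measure $u\lambda$ under $(z,\theta)\mapsto z$, so that $|\kappa|\le\nu$. Testing \eqref{eq.EL} with maps supported inside one arc gives
\begin{equation}\label{eq.curvature}
Dc_i'(B)=-\kappa(c_i(B))\qquad\text{for every Borel set }B\subset(0,l_i).
\end{equation}
Thus $c_i'$ has bounded variation, and $c_i$ has unit one-sided derivatives everywhere. Integrating by parts in \eqref{eq.EL}, we obtain for every $z\in\Sigma$
\begin{equation}\label{eq.balance}
\kappa(\{z\})=-\sum_k\tau_k,
\end{equation}
where the $\tau_k$ are the unit tangents of the arcs leaving $z$. In particular,
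\begin{equation}\label{eq.endmass}
\nu(\{z\})\ge|\kappa(\{z\})|=1\qquad\text{at every endpoint }z.
\end{equation}

\begin{lemma}\label{lem.120}
Two arcs leaving the same point of $\Sigma$ make an angle of at least $2\pi/3$.
\end{lemma}

\begin{proof}
Suppose that two arcs leave $z$ with tangents $\tau_1,\tau_2$ at a smaller angle. Then $v:=\tau_1+\tau_2$ satisfies $|v|>1$. The function $f(t):=t|v|+|\tau_1-tv|+|\tau_2-tv|$ has $f(0)=2$ and $f'(0)=|v|-|v|^2<0$. Fix $t>0$ with $f(t)<2$.

Let $p_1,p_2$ be the points at arclength $\varepsilon$ from $z$ on the two arcs. Replace the subarcs from $z$ to $p_1$ and $p_2$ by the three segments joining $z+\varepsilon tv$ to $z$, $p_1$ and $p_2$. For small $\varepsilon$ the new set is in $\cA$, and the length drops by at least $(2-f(t))\varepsilon-o(\varepsilon)$. Every removed point is within distance $o(\varepsilon)$ of $[z,p_1]$ or $[z,p_2]$. This contradicts Lemma~\ref{lem.trim}.
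\end{proof}

Hence exactly three arcs leave a branch point, at equal angles. A point $c_i(t)$ with $0<t<l_i$ is called \emph{regular} if the two one-sided derivatives of $c_i$ agree at $t$, and a \emph{corner} otherwise. There are at most countably many corners.

\section{A lower bound on the mass}\label{sec.mass}

By \eqref{eq.moments}, a lower bound on the length of $\Sigma$ amounts to a lower bound on the mass of $\nu$. We prove the following estimate.

\begin{proposition}\label{prop.mass}
Let $z_1,\dots,z_n$ be the endpoints of $\Sigma$, and let $q_j:=|z_j|^2-1$. Then $q_j\in[0,2r]$ and
\[
\nu\big(\Sigma\setminus\{z_1,\dots,z_n\}\big)+\sum_{j=1}^nA(q_j)\ge2\pi.
\]
\end{proposition}

The proof assigns to almost every direction a critical point of the corresponding height function, as in the classical bounds on total curvature \cite{Milnor}. A count of turning angles also plays a central role in \cite{CT}. What makes our estimate sharp is that a tight disk acts as a barrier, so that an endpoint collects an angle of at most $\alpha+\beta$, instead of $2\beta$.

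\subsection{Endpoints and corners}

\begin{definition}\label{def.summit}
A point $z\in\Sigma$ is a \emph{summit} for $\omega\in\TT$ if it is a local maximum point of $y\mapsto y\cdot e_\omega$ on $\Sigma$, and if it is joined to a point of $D_\omega$ by a path, possibly constant, in $\Sigma\cap\{y:y\cdot e_\omega>1\}$. We denote by $\Omega(z)$ the set of directions for which $z$ is a summit.
\end{definition}

If $|z|\le1$, then $\Omega(z)$ is empty. In the next two lemmas we consider a point $z=|z|e_\varphi\in\Sigma$ with $|z|>1$. We write $\alpha,\beta$ for the values of these functions at $|z|^2-1$, which lies in $(0,2r]$ by Lemma~\ref{lem.confine}. Note that $\alpha>0$, and that $\Omega(z)\subset[\varphi-\beta,\varphi+\beta]$ by \eqref{eq.angles}.

\begin{lemma}\label{lem.barrier}
If $\varphi+\alpha$ is tight, then $\Omega(z)\subset[\varphi-\beta,\varphi+\alpha]$. If $\varphi-\alpha$ is tight, then $\Omega(z)\subset[\varphi-\alpha,\varphi+\beta]$.
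\end{lemma}

\begin{proof}
By symmetry it is enough to treat the case where $\theta:=\varphi+\alpha$ is tight. The points $se_\theta$ with $1<s<1+2r$ are interior to $D_\theta$. Together with Lemma~\ref{lem.confine}, this shows that $\Sigma$ avoids the ray $\{se_\theta:s>1\}$.

Suppose that $z$ is a summit for some $\omega\in(\theta,\varphi+\beta]$, and take a path from $z$ to a point $y\in D_\omega$ as in Definition~\ref{def.summit}. This path stays outside $\oB_1$. Its polar angle, chosen in $(\omega-\pi/2,\omega+\pi/2)$, is continuous, starts from $\varphi<\theta$ and never equals $\theta$. So the polar angle $\psi$ of $y$ satisfies
\[
\psi<\theta<\omega<\psi+\pi/2.
\]
It follows that $|y-x_\theta|<|y-x_\omega|\le r$, which contradicts the tightness of $\theta$.
\end{proof}

\begin{lemma}\label{lem.atoms}
If $z$ is an endpoint, then $|\Omega(z)|\le\alpha+\beta$. If $z$ is a corner, then $|\Omega(z)|\le\nu(\{z\})$.
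\end{lemma}

\begin{proof}
The only possible contacts at $z$ are $(z,\varphi\pm\alpha)$. The vectors $u_\pm:=(x_{\varphi\pm\alpha}-z)/r$ are symmetric about $e_\varphi$, and
\[
0\le\frac{1+2r-|z|^2}{2|z|}=ru_\pm\cdot e_\varphi<R\cos\alpha,
\qquad ru_\pm\cdot e_{\varphi+\pi/2}=\pm R\sin\alpha.
\]
Hence $u_\pm=e_{\varphi\pm\chi}$ with $\alpha<\chi\le\pi/2$. We can write
\begin{equation}\label{eq.atom}
\kappa(\{z\})=\lambda_+u_++\lambda_-u_-,\qquad\nu(\{z\})=\lambda_++\lambda_-,
\end{equation}
where $\lambda_\pm\ge0$, and $\lambda_\pm=0$ unless $\varphi\pm\alpha$ is tight. At an endpoint or a corner, \eqref{eq.balance} gives $\kappa(\{z\})\ne0$. So at least one of these two directions is tight, and the first assertion follows from Lemma~\ref{lem.barrier}.

Let now $z$ be a corner. By Lemma~\ref{lem.120}, its tangents $\tau_1,\tau_2$ make an angle $\pi-2\delta$ with $0<\delta\le\pi/6$. By \eqref{eq.balance}, $\kappa(\{z\})=2\sin\delta\;e_m$ for some angle $m$, and
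\[
N:=\{\omega:\ \tau_1\cdot e_\omega\le0,\ \tau_2\cdot e_\omega\le0\}=[m-\delta,m+\delta].
\]
As a summit is a local maximum point, $\Omega(z)\subset N$.

Assume first that only one of the two directions is tight, say $\varphi+\alpha$. Then \eqref{eq.atom} gives $m=\varphi+\chi$ and $\nu(\{z\})=2\sin\delta$. Since $\alpha<\chi$, Lemma~\ref{lem.barrier} implies that $\Omega(z)\subset[m-\delta,m]$. Therefore $|\Omega(z)|\le\delta\le\nu(\{z\})$.

Assume next that both directions are tight. Lemma~\ref{lem.barrier} then gives $|\Omega(z)|\le2\alpha$. The set $\Sigma$ avoids the interiors of $D_{\varphi+\alpha}$ and $D_{\varphi-\alpha}$, so $\tau_k\cdot u_\pm\le0$ for $k=1,2$. This means that $\varphi\pm\chi\in N$. As $|N|\le\pi/3$ and $2\chi\le\pi$, the arc $N$ contains $[\varphi-\chi,\varphi+\chi]$. Choosing $m$ with $|m-\varphi|\le\pi$, we find that both numbers $\delta\pm(m-\varphi)$ lie in $[\chi,\pi/3]$. Taking the scalar product of \eqref{eq.atom} with $e_\varphi$, we get
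\[
\nu(\{z\})\cos\chi=2\sin\delta\cos(m-\varphi)=\sin(\delta+m-\varphi)+\sin(\delta-m+\varphi)\ge2\sin\chi.
\]
Hence $\nu(\{z\})\ge2\tan\chi\ge2\alpha\ge|\Omega(z)|$.
\end{proof}

\subsection{Regular points}
Let $\Sigma_{\mathrm{reg}}$ be the set of regular points. Let $\Omega_{\mathrm{reg}}$ be the set of directions $\omega$ for which some $z\in\Sigma_{\mathrm{reg}}$ has its tangent orthogonal to $e_\omega$ and satisfies $z\cdot e_\omega>0$.

\begin{lemma}\label{lem.regular}
We have $|\Omega_{\mathrm{reg}}|\le\nu(\Sigma_{\mathrm{reg}})$.
\end{lemma}

\begin{proof}
Fix an arc $c=c_i$, and let $G\subset(0,l_i)$ be the set of parameters of its regular points. For $t\in G$, let $\mathbf n(t)$ be the vector $c'(t)$ rotated by $\pi/2$. With $V(t):=|Dc'|((0,t))$, we have $|\mathbf n(t)-\mathbf n(t')|\le|V(t)-V(t')|$ on $G$.

If $B\subset G$ is a Borel set and $U\subset(0,l_i)$ is an open set containing it, then $\HH(\mathbf n(B))\le\HH(V(B))\le|Dc'|(U)$. Taking the infimum over $U$ and using \eqref{eq.curvature}, we obtain
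\[
\HH(\mathbf n(B))\le|Dc'|(B)\le\nu(c(B)).
\]

We apply this to the disjoint sets $G^\pm:=\{t\in G:\pm\,c(t)\cdot\mathbf n(t)>0\}$. The directions contributed to $\Omega_{\mathrm{reg}}$ by the arc $c$ are those with $e_\omega\in\mathbf n(G^+)\cup(-\mathbf n(G^-))$, so their measure is at most $\nu(c(G))$. Summing over the arcs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.mass}]
By \eqref{eq.endmass}, each endpoint is an atom of $\nu$, so $q_j\in[0,2r]$. Fix $\omega\in\TT$ and choose $y\in\Sigma\cap D_\omega$. By \eqref{eq.halfplane}, there are two cases.

Suppose that $y\cdot e_\omega>1$. Let $Y$ be the path component of $y$ in $\Sigma\cap\{w:w\cdot e_\omega>1\}$. A finite tree is locally path connected, so $Y$ is both open and closed in this set. The maximum of $w\cdot e_\omega$ over $\overline Y$ exceeds $1$, and it is therefore attained at a point $z\in Y$. This point is a summit for $\omega$. It is not a branch point, because one of three tangents at equal angles has a positive scalar product with $e_\omega$. So either $\omega\in\Omega_{\mathrm{reg}}$, or $\omega\in\Omega(z)$ for a corner or an endpoint $z$.

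Suppose instead that $y=e_\omega$. If $y$ is a regular point at which $\Sigma$ is tangent to the unit circle, then $\omega\in\Omega_{\mathrm{reg}}$. The other possibilities account for only countably many $\omega$. Indeed, $\Sigma\setminus\Sigma_{\mathrm{reg}}$ is countable, and a regular parameter $t$ with $|c_i(t)|=1$ and $c_i(t)\cdot c_i'(t)\ne0$ is isolated in $\{|c_i|=1\}$.

We conclude that
\[
2\pi\le|\Omega_{\mathrm{reg}}|+\sum_{z\text{ corner}}|\Omega(z)|+\sum_{j=1}^n|\Omega(z_j)|,
\]
and Lemmas~\ref{lem.atoms} and~\ref{lem.regular} give the result.
\end{proof}

\section{Solutions are horseshoes}\label{sec.final}

We now combine the lower bound on the mass of $\nu$ with the value of its second moment. This solves the relaxed problem, and the original one follows.

\subsection{The relaxed problem}

\begin{theorem}\label{thm.relaxed}
The minimum of \eqref{pb.relaxed} is $0$. If $(r,\Sigma)$ is a solution, then $\Sigma$ is a horseshoe for the circle $M_r$ and the tolerance $r$.
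\end{theorem}

\begin{proof}
A solution exists by Theorem~\ref{thm.existence}. Let $(r,\Sigma)$ be any solution, and let $z_1,\dots,z_n$ be its endpoints, so that $n\ge2$. By \eqref{eq.endmass} and \eqref{eq.moments},
\begin{equation}\label{eq.budget}
\sum_{j=1}^nq_j\le\sum_{j=1}^n\nu(\{z_j\})\,q_j\le\int_\Sigma(|z|^2-1)\,d\nu=2T^2.
\end{equation}
Proposition~\ref{prop.mass}, inequality \eqref{eq.endmass} and Lemma~\ref{lem.angle} now give
\begin{equation}\label{eq.chain}
\nu(\Sigma)\ge2\pi-\sum_{j=1}^n\big(A(q_j)-\nu(\{z_j\})\big)
\ge2\pi-\sum_{j=1}^n\big(A(q_j)-1\big)\ge2\pi-2\gamma+2.
\end{equation}
By \eqref{eq.moments}, this reads $\HH(\Sigma)\ge2\pi-2\gamma+2T=L(r)$. Hence the minimum is $0$, and equality holds throughout \eqref{eq.chain}.

It remains to identify $\Sigma$. The equalities imply that $n=2$, that $q_1=q_2=T^2$, and that $\nu(\{z_1\})=\nu(\{z_2\})=1$. Thus $\Sigma$ is a simple arc. By \eqref{eq.budget}, the restriction of $\nu$ to $\Sigma\setminus\{z_1,z_2\}$ is concentrated on the unit circle. By \eqref{eq.curvature}, each component of $\Sigma\setminus\partial B_1$ is then a straight segment.

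At $z_j$, formula \eqref{eq.atom} expresses the unit vector $\kappa(\{z_j\})$ as a convex combination of two unit vectors, so it equals one of them. By \eqref{eq.balance}, $\Sigma$ leaves $z_j$ in the direction of $z_j-x$, for some $x\in M_r$ with $|x-z_j|=r$. The triangle $(0,z_j,x)$ is congruent to $(0,E^+,x_0)$. Consequently $\Sigma$ starts from $z_j$ with a segment $S_j$ of length $T$, which ends on the unit circle and is tangent to it. The subarc $\Gamma$ of $\Sigma$ between $S_1$ and $S_2$ has length $2\pi-2\gamma$. It lies in $\overline B_1$, since its parts off the unit circle are chords.

Choose coordinates in which $S_j=[e_\gamma,E^+]$. The point of $S_j$ with $|z|^2=1+q$ has polar angle $\gamma-\beta(q)$. By \eqref{eq.angles}, it belongs to $D_\theta$ only if
\[
0\le\gamma-A(q)\le\theta\le\gamma-\beta(q)+\alpha(q)\le\gamma.
\]
So $S_j$ meets $D_\theta$ only for $\theta$ in an interval $I_j$ of length $\gamma$, which starts at the foot of $S_j$ and extends in the direction of $S_j$.

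For $\theta\notin I_1\cup I_2$, the disk $D_\theta$ must meet $\Gamma\subset\oB_1$, which means that $e_\theta\in\Gamma$. These points already account for a length of at least $2\pi-2\gamma$. Hence $\Gamma$ contains no chord, so it is an arc of the unit circle, and $I_1,I_2$ are the two halves of the complementary arc. Therefore $\Sigma$ is a horseshoe.
\end{proof}

\subsection{The original problem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
After a dilation we may assume that $R-r=1$. By Theorem~\ref{thm.relaxed}, every $\Sigma\in\cA_r$ has $\cE(r,\Sigma)\ge0$. If equality holds, then $(r,\Sigma)$ solves \eqref{pb.relaxed}, so $\Sigma$ is a horseshoe. Horseshoes are admissible and have length $L(r)$, so the main assertion is proved.

For (1) and (2) we keep $R$ fixed and let $r$ vary. Differentiating \eqref{eq.ell} gives
\[
\partial_r\ell(R,r)=-(2\pi+2-2\gamma),
\]
where $\gamma$ increases from $0$ to $\pi/2$ as $r$ runs over $[0,R]$. So $\ell(R,\cdot)$ is strictly convex and decreases strictly from $2\pi R$ to $0$.

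(1) Let $r$ be the solution of $\ell(R,r)=l$. A set of length at most $l$ cannot satisfy $F_M<r$. It satisfies $F_M\le r$ exactly when it is a horseshoe for this value of $r$.

(2) Let $g(r):=r+\Lambda\ell(R,r)$ on $[0,R]$. If $F_M(\Sigma)>R$, the energy of $\Sigma$ exceeds $g(R)$. If $F_M(\Sigma)=r\le R$, it is at least $g(r)$. Equality holds precisely for the circle when $r=0$, for the horseshoes when $0<r<R$, and for the center when $r=R$. The function $g$ is strictly convex with $g'(r)=1-\Lambda(2\pi+2-2\gamma)$, and minimizing it gives the three cases.

(3) Normalize again so that $R-r=1$. The assumption becomes $r\ge1$. A set that is admissible for the disk is admissible for the circle. It is thus enough to show that the horseshoe $H$ associated with $x_0$ passes within distance $r$ of every point $p=(p_1,p_2)\in\oB_R$.

Write $E^\pm=(a,\pm b)$ and $K:=\conv H$. The set $K$ contains $\oB_1$, lies in the strip $\RR\times[-1,1]$, and has boundary $H\cup[E^-,E^+]$. If $p\in K$, the vertical line through $p$ meets $H$ within distance $1\le r$ of $p$. If $p\notin K$, its projection onto $K$ is at distance at most $|p|-1\le r$, and we are done if this projection lies on $H$. Otherwise $a<p_1\le R$ and $|p_2|<b$. The distance from $p$ to the nearer of the points $E^\pm$ is then at most $\sqrt{(R-a)^2+b^2}=r$.
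\end{proof}

\section{Conclusion}\label{sec.conclusion}

The maximal distance minimizers of a circle are the horseshoes, for every value of the tolerance below the radius. The proof does not classify the networks that are stationary for a fixed tolerance. Once the circle is allowed to move, the second moment of the multiplier is prescribed. Each endpoint carries at least a unit of its mass, and with this constraint no tree having three or more endpoints can be as short as a horseshoe.

We end with some related questions that our argument does not answer.
\begin{itemize}
\item What are the minimizers for the disk $\oB_R$ when $r<R/2$? Horseshoes are then too far from the center.
\item By \cite{CT}, minimizers have the shape of a horseshoe when $M$ is a smooth closed convex curve whose radius of curvature is everywhere larger than $5r$. What is the smallest constant that can replace $5$?
\item Theorem~\ref{thm.egg} is used only to keep $r$ bounded in Theorem~\ref{thm.existence}. Can it be proved by a similar deformation?
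\item Does the method apply to spheres in $\RR^3$? The flat problem there asks for the shortest connected set whose convex hull contains the unit ball.
\end{itemize}

\appendix

\section{The angle inequality}\label{app.angle}

This appendix contains the computation behind Lemma~\ref{lem.angle}. Concavity reduces it to a comparison between two and three endpoints.

\begin{proof}[Proof of Lemma~\ref{lem.angle}]
From the definition of $\alpha$,
\[
\sin^2\alpha=\frac{q(4Rr-q)}{4R^2(1+q)},\qquad
\frac{d}{dq}\cos\alpha=\frac{q-2r}{4R(1+q)^{3/2}}.
\]
Hence, on $(0,2r]$,
\[
A'=(1+w)\beta',\qquad\text{where}\quad
\beta'(q)=\frac1{2\sqrt q\,(1+q)},\quad w(q):=\frac{2r-q}{\sqrt{4Rr-q}}.
\]
The function $w$ is nonnegative and decreasing, and $\beta'$ is positive and strictly decreasing. So $A$ is strictly increasing and strictly concave.

For real $t\ge2$, set $\phi(t):=t\big(A(2T^2/t)-1\big)$. By Jensen's inequality,
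\[
\sum_{j=1}^n\big(A(q_j)-1\big)\le\phi(n),
\]
with equality only if every $q_j$ equals $2T^2/n$. By \eqref{eq.AT}, $\phi(2)=2(\gamma-1)$. The function $\phi$ is concave, since $\phi''(t)=4T^4t^{-3}A''(2T^2/t)$. It therefore suffices to prove that $\phi(3)<\phi(2)$, that is,
\begin{equation}\label{eq.three}
\Delta:=3A(2T^2/3)-2A(T^2)<1.
\end{equation}

From \eqref{eq.T} we get $(2r+T)T=2r$ and $(2r+T)^2=4Rr-T^2$. Consequently
\[
w(0)\le\frac{2r}{2r+T}=T,\qquad w(T^2)=\frac{2rT}{2r+T}=T^2,
\]
so that $T^2\le w\le T$ on $[0,T^2]$. Put $\beta_0:=\beta(2T^2/3)$ and $\beta_1:=\beta(T^2)$. As $A(0)=0$,
\begin{align*}
\Delta=\int_0^{2T^2/3}A'\,dq-2\int_{2T^2/3}^{T^2}A'\,dq
&\le(1+T)\beta_0-2(1+T^2)(\beta_1-\beta_0)\\
&=(1+T^2)(3\beta_0-2\beta_1)+T(1-T)\beta_0.
\end{align*}

The quantity $3\beta_0-2\beta_1=3\arctan(\sqrt{2/3}\,T)-2\arctan T$ is increasing in $T$, because its derivative is $\frac{\sqrt6}{1+2T^2/3}-\frac2{1+T^2}>0$. Moreover $2\arctan\sqrt{2/3}=\arccos\frac15<\frac\pi2-\frac15$. Since $T<1$, we obtain
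\[
3\beta_0-2\beta_1<\frac32\Big(\frac\pi2-\frac15\Big)-\frac\pi2=\frac\pi4-\frac3{10}<\frac12.
\]
Using also $\beta_0\le T$, we conclude that
\[
\Delta<\frac{1+T^2}2+T^2(1-T)=1-\frac{(1-T)^2(1+2T)}2<1.
\]
This is \eqref{eq.three}.
\end{proof}

\end{document}
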